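\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}
\newtheorem{questionx}[theoremx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\conv}{conv}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
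\newcommand{\fe}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title[Analytic spread and symbolic powers]{Analytic spread, minimal primes, and symbolic powers of square-free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of powers that must be compared to decide whether the ordinary and symbolic powers of a square-free monomial ideal $I$ agree. We prove that the first $\lceil \ell(I)/2\rceil$ powers suffice, where $\ell(I)$ is the analytic spread, and that this is sharp for every $\ell(I)\gs 3$. The method also shows that an arbitrary monomial ideal in $d$ variables is normal once its first $\lceil d/2\rceil$ powers are integrally closed. In addition, we give bounds in terms of the minimal primes of $I$, and we answer the big height form of a question of Huneke for several classes of ideals, including those of linear type. Finally, we apply these bounds to the Max-Flow-Min-Cut property of clutters.
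\end{abstract}

\maketitle

\section{Introduction}

Deciding when the ordinary and symbolic powers of an ideal coincide is a basic problem in commutative algebra (see \cite{Survey} for a survey). For a square-free monomial ideal $I$, the equality $I^n=I^{(n)}$ for all $n$ is equivalent to the Max-Flow-Min-Cut property of the associated clutter \cite{GVV}. The problem is therefore also one of integer programming.

In this article, we study the first exponent at which the equality breaks down,
$$f(I)=\inf\{n\gs 1\mid I^n\neq I^{(n)}\}.$$
Any upper bound for $f(I)$, valid whenever $f(I)$ is finite, reduces the comparison of all powers to a finite test.

The main conjecture in this subject uses the following terms. A \emph{minor} of $I$ is a nonzero proper ideal obtained by setting some variables equal to $0$ and some equal to $1$. The ideal $I$ is \emph{packed} if every minor $J$ contains $\height J$ monomials with pairwise disjoint supports.

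\begin{conjecturex}[Conforti--Cornu\'ejols \cite{CC}]\label{ConjCC}
If a square-free monomial ideal $I$ is packed, then $I^n=I^{(n)}$ for all $n\gs1$.
\end{conjecturex}

Huneke asked for a number $N$ such that equality for $n\ls N$ forces equality for all $n$ \cite[Problem 4.6]{MN}. The height of $I$ is not such a number, since multiplying $I$ by a new variable lowers the height to one and does not change $f(I)$. The natural candidate is the \emph{big height}, that is, the largest height of a minimal prime. Conjecture \ref{ConjCC} would imply that it works (see Remark \ref{RemPacked}).

\begin{questionx}\label{QHuneke}
Let $I$ be a square-free monomial ideal of big height $h$. If $I^n=I^{(n)}$ for $n\ls h$, does the equality hold for all $n$?
\end{questionx}

Several values of $N$ are known for an ideal with $\mu(I)$ minimal generators in $d$ variables. A value depending only on $d$ follows from work of Herzog, Hibi, and Trung \cite[Theorem 5.6]{HHT}. H\`a and Morey observed that Conjecture \ref{ConjCC} would give $N=\lceil (d+1)/2\rceil$ \cite[Remark 4.8]{HM}. Monta\~no and N\'u\~nez-Betancourt proved that $N=\lceil\mu(I)/2\rceil$ works \cite[Theorem 4.8]{MN}. The best previous result that we know is due to Nasernejad and Toledo \cite[Theorem 1.1]{NT}. It gives $N=\lceil r(I)/2\rceil$, where $r(I)\ls\min\{d+1,\mu(I)\}$ is the rank over $\FF_2$ of the exponent matrix of $I$ with a row of ones appended.

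Our first main result replaces these invariants by the analytic spread $\ell(I)\ls\min\{d,\mu(I)\}$.

\begin{theoremx}[see Theorem \ref{ThmSpread} and Corollary \ref{CorPacked}]\label{MainSpread}
Let $I$ be a square-free monomial ideal. If $I^n=I^{(n)}$ for $n\ls\lceil\ell(I)/2\rceil$, then $I^n=I^{(n)}$ for all $n\gs 1$. If $I$ is packed, it is enough to consider $n\ls\lfloor\ell(I)/2\rfloor$.
\end{theoremx}

The bound $\lceil\ell(I)/2\rceil$ is attained for every value $\ell(I)\gs3$ (Example \ref{ExSharp}). As a test, it never requires more powers than that of Nasernejad and Toledo, because $\ell(I)>r(I)$ already forces $f(I)<\infty$ (Remark \ref{RemRank}). On the other hand, $r(I)$ is unbounded among ideals with $\ell(I)\ls 3$ (Example \ref{ExCrown}). Theorem \ref{MainSpread} also proves Conjecture \ref{ConjCC} for ideals of analytic spread at most five.

The proof rests on a statement about affine monoids, which applies beyond the square-free case. Reid, Roberts, and Vitulli showed that a monomial ideal in $d$ variables is normal if its first $d-1$ powers are integrally closed \cite[Proposition 3.1]{RRV}, and Singla replaced $d$ by $\ell(I)$ \cite{Singla}. We halve the first of these bounds.

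\begin{theoremx}[see Corollary \ref{CorNormal}]\label{MainNormal}
A monomial ideal $I$ in $d$ variables is normal if and only if $I^n$ is integrally closed for $n\ls\lceil d/2\rceil$.
\end{theoremx}

All of the bounds above can grow linearly with the number of variables, even when the big height is fixed. Our last main result gives bounds of a different kind. Let $s(I)$ be the number of minimal primes of $I$. Let $\Delta(I)$ be the largest number of minimal primes containing a given variable, and $c(I)$ the largest number of minimal generators divisible by a given variable.

\begin{theoremx}[see Theorem \ref{ThmPrimes}]\label{MainPrimes}
Let $I\subseteq R$ be a square-free monomial ideal of big height $h$. If $n=f(I)$ is finite, then
\begin{enumerate}
\item $n\ls\Delta(I)$;
\item $n(2n-1)\ls h\cdot\min\{\mu(I),s(I)\}$;
\item $n\ls h\cdot c(I)/2$;
\item $n\ls\dim R/I+1$.
\end{enumerate}
\end{theoremx}

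In particular, for fixed big height, about $\sqrt{h\mu(I)/2}$ powers suffice in place of $\mu(I)/2$. In Corollary \ref{CorHuneke} we answer Question \ref{QHuneke} affirmatively for several classes, among them the ideals of linear type. We do not settle Question \ref{QHuneke} or Conjecture \ref{ConjCC} in general. Remark \ref{RemGap} indicates where our argument stops.

In Section \ref{SecOpt} we restate the results for clutters. We deduce that the Max-Flow-Min-Cut property can be recognized in polynomial time when $\ell$ or $\Delta$ is bounded.

\section{Notation}\label{SecNotation}

Throughout, $R=K[x_1,\ldots,x_d]$ is a polynomial ring over a field and $I\subseteq R$ is a nonzero proper monomial ideal. We write $\NN=\{0,1,2,\ldots\}$ and $[d]=\{1,\ldots,d\}$, and we denote the unit vectors by $\fe_1,\ldots,\fe_d$. Vectors are compared and rounded coordinatewise. For $w\in\RR^d$ and $B\subseteq[d]$, we set $w(B)=\sum_{i\in B}w_i$ and $\fp_B=(x_i\mid i\in B)$. The set of exponent vectors of the minimal generators of $I$ is $E(I)$.

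\begin{definition}
The \emph{Newton polyhedron} of $I$ is $\NP(I)=\conv E(I)+\RR^d_{\gs0}$.
\end{definition}

A monomial $x^w$ lies in the integral closure $\overline{I^n}$ if and only if $w\in n\NP(I)$ \cite[Section 1.4]{SH}. The analytic spread is given by \cite{Bivia}
\begin{equation}\label{EqSpread}
\ell(I)=1+\max\{\dim G\mid G\text{ is a compact face of }\NP(I)\}.
\end{equation}

\begin{remark}\label{RemFaces}
A compact face of $\NP(I)$ is the set where some linear form with positive coefficients attains its minimum on $\NP(I)$. Every point of $\NP(I)$ lies above a coordinatewise minimal point, and every minimal point $u$ lies on a compact face. Indeed, if the smallest face containing $u$ were unbounded, it would have some $\fe_i$ as a recession direction. It would then contain $u-\varepsilon\fe_i$ for small $\varepsilon>0$.
\end{remark}

Suppose now that $I$ is square-free, and let $\cB(I)$ be the family of sets $B$ such that $\fp_B$ is a minimal prime of $I$. Then $a(B)\gs1$ for all $a\in E(I)$ and $B\in\cB(I)$, and
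\begin{equation}\label{EqSymb}
x^w\in I^{(n)}\iff w(B)\gs n\ \text{ for all }B\in\cB(I).
\end{equation}

\begin{definition}
The \emph{symbolic polyhedron} of a square-free monomial ideal $I$ is
$$\SP(I)=\{u\in\RR^d_{\gs0}\mid u(B)\gs1\text{ for all }B\in\cB(I)\}.$$
It contains $\NP(I)$.
\end{definition}

For $X\subseteq[d]$, we denote by $I_X\subseteq K[x_i\mid i\in X]$ the ideal obtained by setting $x_i=1$ for $i\notin X$. It is the unit ideal unless $I\subseteq\fp_X$. In that case $\cB(I_X)=\{B\in\cB(I)\mid B\subseteq X\}$ and $\mu(I_X)=\mu(IR_{\fp_X})$. This operation commutes with ordinary and symbolic powers, so $f(I)\ls f(I_X)$.

\section{Holes of affine monoids and normality}\label{SecHoles}

In this section we prove Theorem \ref{MainNormal}. It follows from a bound on the least degree of a hole in an affine monoid, which we use again in Section \ref{SecSpread}.

\begin{notation}
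For a finite set $A\subseteq\ZZ^q$, let $M=\NN A$ and $\overline M=\RR_{\gs0}A\cap\ZZ^q$. A \emph{hole} of $A$ is an element of $\overline M\setminus M$.
\end{notation}

The first case of the next proof is the classical reflection of a fundamental parallelepiped (cf.\ \cite{BGT}). The reduction modulo two in the second case is related to the arguments of \cite{MN,NT}.

\begin{thm}\label{ThmHoles}
Let $\deg\colon\ZZ^q\to\ZZ$ be linear, and let $A\subseteq\ZZ^q$ be a finite set of elements of degree $0$ or $1$. Set $m=\dim\RR A$. If $A$ has a hole, then it has a hole of degree at most $m/2$.
\end{thm}

\begin{proof}
Let $w$ be a hole and let $F$ be the smallest face of the cone $\RR_{\gs0}A$ containing $w$. Set $A'=A\cap F$ and $\Lambda=\ZZ A'$. Since $F$ is a face, $F=\RR_{\gs 0}A'$ and $M\cap F=\NN A'\subseteq\Lambda$.

\emph{Case 1: $w\notin\Lambda$.} By Carath\'eodory's theorem, $w=\sum_{i=1}^p y_ia_i$ with $p\ls m$, $a_i\in A'$, and $y_i\gs0$. Set
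$$u=\sum_{i=1}^p(y_i-\lfloor y_i\rfloor)a_i\qquad\text{and}\qquad u'=\sum_{i=1}^p(\lceil y_i\rceil-y_i)a_i.$$
These are lattice points of $F$, congruent modulo $\Lambda$ to $w$ and $-w$ respectively. Neither lies in $\Lambda$, so both are holes. Since $\deg u+\deg u'\ls p\ls m$, one of them has degree at most $m/2$.

\emph{Case 2: $w\in\Lambda$.} Write $w=\sum_{a\in A'}z_aa$ with $z_a\in\ZZ$. As $w$ is in the relative interior of $F$, there is an integer $b>0$ such that $bw=\sum_{a\in A'}y_aa$ with all $y_a$ positive integers. For $0\ls j<b$ and $t\gg0$, we have
$$(tb+j)w=\sum_{a\in A'}(ty_a+jz_a)a\in M.$$
Thus there is a largest $i\gs 0$ with $2^iw\notin M$. In particular, there exist holes $u$ with $2u\in M$. Choose such a hole, together with an expression
$$2u=a_1+\cdots+a_p,\qquad a_i\in A,$$
so that $p$ is as small as possible.

No nonempty proper subsum of $a_1+\cdots+a_p$ lies in $2\ZZ^q$. Otherwise, half of this subsum and half of the complementary subsum would be elements of $\overline M$. By the minimality of $p$ they would lie in $M$, and so would their sum $u$. Hence $a_1,\ldots,a_{p-1}$ are linearly independent modulo $2$, and therefore over $\QQ$. This shows that $p\ls m+1$.

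If $p\ls m$, then $\deg u\ls m/2$ and we are done. If $p=m+1$, there is a nontrivial real relation $\sum_i\lambda_ia_i=0$. After scaling and reordering, we may assume that $\lambda_1=1$ and $|\lambda_i|\ls1$ for all $i$. Then
$$u-a_1=\sum_{i=2}^p\frac{1+\lambda_i}{2}\,a_i\in\overline M,$$
and $u-a_1$ is a hole because $u$ is. Its degree is $\frac12\big(\sum_{i\gs2}\deg a_i-\deg a_1\big)\ls m/2$.
\end{proof}

\begin{cor}\label{CorNormal}
Let $I\subseteq R$ be any monomial ideal. If $\overline{I^n}=I^n$ for $n\ls\lceil d/2\rceil$, then $I$ is normal.
\end{cor}

\begin{proof}
Let $A=\{(\fe_i,0)\mid i\in[d]\}\cup\{(a,1)\mid a\in E(I)\}\subseteq\ZZ^{d+1}$, graded by the last coordinate. Its holes are the pairs $(w,n)$ with $x^w\in\overline{I^n}\setminus I^n$. Apply Theorem \ref{ThmHoles} with $m=d+1$, noting that $\lfloor (d+1)/2\rfloor=\lceil d/2\rceil$.
\end{proof}

The same argument, applied to the lattice points of $P\times\{1\}$, gives a statement for polytopes.

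\begin{cor}
Let $P$ be a lattice polytope of dimension $D$. If every lattice point of $nP$ is a sum of $n$ lattice points of $P$ for $n\ls\lceil D/2\rceil$, then this holds for all $n\gs 1$.
\end{cor}

The following example shows that Corollary \ref{CorNormal} is sharp for every even $d\gs4$.

\begin{example}\label{ExCycle}
For $t\gs2$, let $C_t=(x_1x_2,x_2x_3,\ldots,x_{2t-1}x_1)$ be the edge ideal of the cycle of length $2t-1$. It is known that $f(C_t)=t$ (see \cite[Example 4.9]{MN}). Consider the ideal $L=C_t+(z^2)$ in $d=2t$ variables.

Suppose that $x^uz^b\in\overline{L^n}$ with $n<t$. Then $u(B)\gs n-b/2$, and hence $u(B)\gs n-\lfloor b/2\rfloor$, for all $B\in\cB(C_t)$. It follows that $x^u\in C_t^{\,n-\lfloor b/2\rfloor}$, where nonpositive powers are the unit ideal. Thus $x^uz^b\in L^n$.

In contrast, $x_1\cdots x_{2t-1}z$ is not in $L^t$, although its square is the product of the $2t$ generators of $L$. So $L^t$ is the first power that is not integrally closed.
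\end{example}

\section{Analytic spread and equality of symbolic and ordinary powers}\label{SecSpread}

In this section we prove Theorem \ref{MainSpread}. We first pass to a localization where the first failure is supported at the maximal ideal, and obtain a bound in terms of the number of variables. We then combine this bound with Theorem \ref{ThmHoles}. From now on, $I$ is square-free.

\begin{lemma}\label{LemCritical}
Suppose that $n=f(I)$ is finite. There exist $X\subseteq[d]$ and $w\in\NN^X$ such that the ideal $J=I_X$ satisfies
\begin{enumerate}
\item $J^k=J^{(k)}$ for $k<n$;
\item $x^w\in J^{(n)}\setminus J^n$;
\item $x_vx^w\in J^n$ for all $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X$ minimal with $(I_X)^n\neq(I_X)^{(n)}$. Then (1) holds because $f(J)\gs f(I)$. By minimality, $J^{(n)}/J^n$ vanishes after inverting any $x_v$ with $v\in X$, so it has finite length. Take $x^w$ of largest degree among the monomials of $J^{(n)}\setminus J^n$.
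\end{proof}

\begin{notation}\label{NotCritical}
When $n=f(I)$ is finite, we fix $X$, $J$, and $w$ as in Lemma \ref{LemCritical}. We set
$$Y=\{v\in X\mid w_v>0\}\qquad\text{and}\qquad E_Y=\{a\in E(J)\mid a\ls w\}.$$
Since $J$ is square-free, $E_Y$ consists of the elements of $E(J)$ supported in $Y$. Note that $n\gs 2$ and $Y\neq\emptyset$.
\end{notation}

The use of half-sums of generators in this problem goes back to Lov\'asz \cite{Lovasz}, and it underlies the splitting criterion \cite[Theorem 4.5]{MN}. The second part of the next lemma is the parity argument of \cite[Lemma 2.1]{NT}, with one coordinate saved.

\begin{lemma}\label{LemParity}
In the setting of Notation \ref{NotCritical}, there exist $a_1,\ldots,a_{2n-1}\in E_Y$ with $a_1+\cdots+a_{2n-1}\ls2w$. Moreover, $|Y|\gs2n-1$.
\end{lemma}

\begin{proof}
Fix $v\in Y$. We have $x^{w+\fe_v}\in J^n$, and $x^{w-\fe_v}\in J^{(n-1)}=J^{n-1}$ by \eqref{EqSymb}. Hence $x^{2w}\in J^{2n-1}$, which gives the first claim.

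Suppose that $|Y|<2n-1$. Then the vectors $(a_i|_{Y\setminus\{v\}},1)$ are linearly dependent in $\FF_2^{|Y|}$. So there is a set $S$ of $2k$ indices, with $1\ls k\ls n-1$, such that all coordinates of $b=\sum_{i\in S}a_i$ are even, except possibly $b_v$. Let $u=\lfloor b/2\rfloor$. Then
$$2u\gs b-\fe_v\qquad\text{and}\qquad 2(w-u)\gs 2w-b\gs\sum_{i\notin S}a_i\gs 0.$$
For $B\in\cB(J)$, these give $2u(B)\gs2k-1$ and $2(w-u)(B)\gs2(n-k)-1$. By integrality, $u(B)\gs k$ and $(w-u)(B)\gs n-k$. Therefore $x^w\in J^{(k)}J^{(n-k)}=J^n$, a contradiction.
\end{proof}

The next lemma connects Section \ref{SecHoles} with the compact faces of the Newton polyhedron.

\begin{lemma}\label{LemFace}
Let $G$ be a compact face of $\NP(I)$, and set $A_G=\{(a,1)\mid a\in E(I)\cap G\}$. Then $\dim\RR A_G=\dim G+1$, and the holes of $A_G$ are the pairs $(u,k)$ with $k\gs 1$, $u\in kG\cap\ZZ^d$, and $x^u\notin I^k$.
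\end{lemma}

\begin{proof}
The vertices of $G$ belong to $E(I)$, so $\RR_{\gs0}A_G$ is the cone over $G\times\{1\}$. If $(u,k)\in\NN A_G$, then $x^u\in I^k$. Conversely, let $u\in kG$ and suppose that $u=a_1+\cdots+a_k+z$ with $a_i\in E(I)$ and $z\gs0$. Evaluating a positive linear form that defines $G$, we find that $z=0$ and that every $a_i$ lies in $G$. Thus $(u,k)\in\NN A_G$.
\end{proof}

\begin{thm}\label{ThmSpread}
Let $I$ be a square-free monomial ideal with $f(I)<\infty$. Then $f(I)\ls\lceil\ell(I)/2\rceil$. If $\NP(I)=\SP(I)$, then $f(I)\ls\lfloor\ell(I)/2\rfloor$.
\end{thm}

\begin{proof}
Assume first that $\NP(I)=\SP(I)$. Let $n=f(I)$, and let $x^u$ be a minimal generator of $I^{(n)}$ that is not in $I^n$. By \eqref{EqSymb}, every $v$ with $u_v>0$ lies in some $B\in\cB(I)$ with $u(B)=n$. Thus $u/n$ is a minimal point of $\SP(I)=\NP(I)$, and it lies on a compact face $G$ by Remark \ref{RemFaces}. By Lemma \ref{LemFace}, $(u,n)$ is a hole of $A_G$. Theorem \ref{ThmHoles} and \eqref{EqSpread} now give a hole $(u',k)$ of $A_G$ with $k\ls\ell(I)/2$. Since $u'\in kG\subseteq k\SP(I)$, we have $x^{u'}\in I^{(k)}\setminus I^k$. Hence $f(I)\ls\ell(I)/2$.

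Assume now that $\NP(I)\neq\SP(I)$. Then some rational point $p\in\SP(I)$ violates the inequality defining some facet $\Gamma$ of $\NP(I)$. This inequality has nonnegative coefficients. Its right-hand side is positive because $p\gs0$, so we may write it as $\gamma\cdot u\gs1$. Let $Z$ be the support of $\gamma$ and let $\pi\colon\RR^d\to\RR^Z$ be the projection.

Choose $k\gs1$ with $kp$ integral. Then $x^{\pi(kp)}\in(I_Z)^{(k)}$. This monomial is not in $(I_Z)^k$, because $\gamma\cdot kp<k$ while $\gamma\cdot a\gs1$ for all $a\in E(I)$. Thus $f(I_Z)$ is finite, and Lemma \ref{LemParity}, applied to $I_Z$, gives
$$2f(I)-1\ls2f(I_Z)-1\ls|Z|.$$

It remains to show that $|Z|\ls\ell(I)$. Given $u\in\Gamma$, choose $u'\ls u$ on a compact face of $\NP(I)$. Since $\gamma\cdot u'\gs1=\gamma\cdot u$, we have $\pi(u')=\pi(u)$. So $\pi(\Gamma)$ is covered by the projections of the finitely many compact faces. As $\dim\Gamma=d-1$, we have $\dim\pi(\Gamma)\gs|Z|-1$. Hence some compact face has dimension at least $|Z|-1$, and \eqref{EqSpread} finishes the proof.
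\end{proof}

A theorem of Lehman implies that $\NP(I)=\SP(I)$ for every packed ideal (\cite{Lehman}; see also \cite{CGM}). This has the following consequence.

\begin{cor}\label{CorPacked}
Let $I$ be packed. If $I^n=I^{(n)}$ for $n\ls\lfloor\ell(I)/2\rfloor$, then the equality holds for all $n$. In particular, Conjecture \ref{ConjCC} holds when $\ell(I)\ls5$.
\end{cor}

\begin{proof}
The first claim follows from Lehman's theorem and Theorem \ref{ThmSpread}. For the second, it suffices to recall why $I^2=I^{(2)}$ for packed ideals. Suppose that $x^u\in I^{(2)}\setminus I^2$. Set $x_i=0$ when $u_i=0$, and $x_i=1$ when $u_i\gs2$. The resulting ideal is proper because $x^u\notin I^2$, and it has height at least two by \eqref{EqSymb}. So it has two generators with disjoint supports. They come from two generators of $I$ whose product divides $x^u$, a contradiction.
\end{proof}

We now show that Theorem \ref{ThmSpread} is sharp, and compare it with \cite{NT}.

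\begin{example}\label{ExSharp}
The exponent vectors of the generators of $C_t$ are linearly independent and lie on one compact face. The same is true for $C_t+(z)$. Hence these ideals have analytic spread $2t-1$ and $2t$, respectively. Since $(C_t+(z))^{(n)}=\sum_{i=0}^nz^iC_t^{(n-i)}$, both have $f=t$. So $f(I)=\lceil\ell(I)/2\rceil$ occurs for every value $\ell(I)\gs3$.
\end{example}

\begin{remark}\label{RemRank}
If $f(I)=\infty$, then $\ell(I)\ls r(I)$. Indeed, let $G$ be a compact face of dimension $\ell(I)-1$. By Lemma \ref{LemFace}, $A_G$ has no holes, so $\ZZ A_G=\RR A_G\cap\ZZ^{d+1}$. This group is a direct summand of $\ZZ^{d+1}$ of rank $\ell(I)$. Therefore $A_G$ has rank $\ell(I)$ modulo $2$.
\end{remark}

\begin{example}\label{ExCrown}
For $t\gs3$, let $I$ be generated by $x_1\cdots x_t$, $y_1\cdots y_t$, and the monomials $g_i=\prod_{j\neq i}x_jy_j$ for $i\in[t]$. The augmented exponent vectors of $g_1,\ldots,g_t$ are independent over $\FF_2$, so $r(I)\gs t$.

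Give the variables positive weights with total $1$. One of the first two generators has weight at most $1/2$. So $g_i$ can have minimum weight only if $x_iy_i$ has weight at least $1/2$, and this happens for at most one $i$. Thus every compact face has at most three vertices, and $\ell(I)\ls3$. Theorem \ref{ThmSpread} requires only the second power, whereas \cite{MN} and \cite{NT} require at least $t/2$ powers.
\end{example}

\section{Minimal primes and big height}\label{SecPrimes}

In this section we prove Theorem \ref{MainPrimes} and apply it to Question \ref{QHuneke}. The strategy is to attach a minimal prime to each generator in $E_Y$, and to show that every variable in $Y$ lies in many of these primes. They are a weighted version of the \emph{mates} of Cornu\'ejols, Guenin, and Margot \cite{CGM}. The double counting is modeled on Lehman's analysis of minimally non-ideal clutters \cite{Lehman}.

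\begin{lemma}\label{LemMates}
In the setting of Notation \ref{NotCritical}, for every $a\in E_Y$ there exists $B_a\in\cB(J)$ with $(w-a)(B_a)\ls n-2$. For any choice of these sets, the following hold.
\begin{enumerate}
\item $a(B_a)\gs2$. In particular, $x^a$ has degree at least two.
\item For every $v\in Y$, there exist $a_1,\ldots,a_n\in E_Y$ such that $B_{a_1},\ldots,B_{a_n}$ are pairwise distinct and contain $v$.
\item If $I$ has big height $h$, then $n|Y|\ls h\cdot|\{B_a\mid a\in E_Y\}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x^w\notin J^n$, we have $x^{w-a}\notin J^{n-1}=J^{(n-1)}$. So $B_a$ exists by \eqref{EqSymb}. Part (1) follows because $w(B_a)\gs n$.

For (2), use $x_vx^w\in J^n$ to choose $a_1,\ldots,a_n\in E(J)$ with $a_1+\cdots+a_n\ls w+\fe_v$. These vectors are supported in $Y$, so they belong to $E_Y$. For each $j$,
$$n-1\ls\sum_{i\neq j}a_i(B_{a_j})\ls(w-a_j)(B_{a_j})+\fe_v(B_{a_j})\ls n-2+\fe_v(B_{a_j})\ls n-1.$$
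Equality must hold throughout. Hence $v\in B_{a_j}$, and $a_i(B_{a_j})=1$ for $i\neq j$. Since $a_i(B_{a_i})\gs2$, we conclude that $B_{a_i}\neq B_{a_j}$.

For (3), count the pairs $(v,B)$ with $B\in\{B_a\mid a\in E_Y\}$ and $v\in Y\cap B$. By (2), each $v$ occurs in at least $n$ pairs. Each $B$ occurs in at most $h$ pairs, since $\cB(J)\subseteq\cB(I)$.
\end{proof}

\begin{thm}\label{ThmPrimes}
Let $I$ be a square-free monomial ideal of big height $h$, and suppose that $n=f(I)$ is finite. Then
\begin{enumerate}
\item $n\ls\Delta(I)$;
\item $n(2n-1)\ls h\cdot\min\{\mu(I),s(I)\}$;
\item $n\ls h\cdot c(I)/2$;
\item $n\ls\dim R/I+1$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Notation \ref{NotCritical}. Part (1) follows from Lemma \ref{LemMates}(2). The number of distinct sets $B_a$ is at most $s(I)$, and at most $|E_Y|\ls\mu(I)$. So (2) follows from Lemma \ref{LemMates}(3) and the inequality $|Y|\gs2n-1$ of Lemma \ref{LemParity}.

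Each variable divides at most $c(I)$ minimal generators of $J$. By Lemma \ref{LemMates}(1), we obtain $2|E_Y|\ls c(I)|Y|$. Together with Lemma \ref{LemMates}(3), this gives (3).

For (4), suppose that $\dim R/I\ls n-2$. Then every $B\in\cB(J)\subseteq\cB(I)$ omits at most $n-2$ elements of $[d]$. By Lemma \ref{LemParity}, we can choose $Z\subseteq Y$ with $|Z|=2n-3$. Then $|B\cap Z|\gs n-1$ for all $B\in\cB(J)$, so $\prod_{v\in Z}x_v\in J^{(n-1)}=J^{n-1}$. This monomial is therefore divisible by a product of $n-1$ generators supported in $Y$. By Lemma \ref{LemMates}(1), such a product has degree at least $2n-2>|Z|$, a contradiction.
\end{proof}

\begin{example}
For $t=2,3,4$, the ideal $C_t$ has exactly $2t-1$ minimal primes, all of height $t$. Moreover, $\Delta(C_t)=t$, $c(C_t)=2$, and $\dim R/C_t=t-1$. So all four inequalities are equalities for these ideals.

For arbitrary $t$, part (4) remains an equality. Since $C_t$ has big height $\lfloor 2(2t-1)/3\rfloor$, the two sides of (3), and those of $n(2n-1)\ls h\mu(I)$, differ by a factor less than $4/3$.
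\end{example}

We now turn to Question \ref{QHuneke}.

\begin{remark}\label{RemPacked}
If $I$ has big height $h$ and $f(I)>h$, then $I$ is packed. Indeed, a minor $J$ has height $k\ls h$ and inherits the equality $J^k=J^{(k)}$. The product of its variables lies in $J^{(k)}$, so it is divisible by $k$ generators with disjoint supports. Thus Conjecture \ref{ConjCC} implies a positive answer to Question \ref{QHuneke}.
\end{remark}

\begin{cor}\label{CorHuneke}
Let $I$ be a square-free monomial ideal of big height $h$ such that $I^n=I^{(n)}$ for $n\ls h$. The equality holds for all $n$ in each of the following cases.
\begin{enumerate}
\item $\ell(I)\ls2h+1$.
\item $\Delta(I)\ls h$, or $\dim R/I<h$.
\item $\mu(IR_\fp)\ls\height\fp+2$ for every monomial prime $\fp\supseteq I$. This includes the ideals of linear type.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $h<n=f(I)<\infty$. Case (1) contradicts Remark \ref{RemPacked} and Corollary \ref{CorPacked}. Case (2) contradicts Theorem \ref{ThmPrimes}.

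In case (3), we use Notation \ref{NotCritical}. Let $v\in X\setminus Y$. Since $x_vx^w\in J^n$ and $x^w\notin J^n$, some minimal generator of $J$ is divisible by $x_v$ and supported in $Y\cup\{v\}$. These generators are distinct for distinct $v$, and their exponents are not in $E_Y$. Hence
$$|E_Y|\ls\mu(J)-|X\setminus Y|\ls|Y|+2.$$
Lemma \ref{LemMates}(3) gives $(h+1)|Y|\ls h(|Y|+2)$, that is, $|Y|\ls2h$. This contradicts $|Y|\gs2n-1\gs2h+1$. Finally, an ideal of linear type satisfies $\mu(IR_\fp)=\ell(IR_\fp)\ls\height\fp$.
\end{proof}

\begin{remark}\label{RemGap}
The last proof shows that $f(I)\ls h$ whenever the sets $B_a$ can be chosen with at most $|Y|+2$ distinct values. We do not know how to make such a choice in general. This is what our argument lacks for a full answer to Question \ref{QHuneke}.
\end{remark}

\section{Applications to linear optimization}\label{SecOpt}

We close by restating the bounds for clutters, which strengthens \cite[Theorem 5.2]{MN}.

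Let $\cC$ be a clutter on $[d]$, that is, a nonempty family of pairwise incomparable nonempty subsets, called \emph{edges}. We identify edges with their incidence vectors. Let $I$ be the square-free monomial ideal with $E(I)=\cC$. Then $\cB(I)$ is the family of minimal vertex covers of $\cC$. For $u\in\NN^d$, set
$$\tau(u)=\min_{B\in\cB(I)}u(B)\qquad\text{and}\qquad\nu(u)=\max\{k\mid a_1+\cdots+a_k\ls u\text{ for some }a_i\in\cC\}.$$
Thus $x^u\in I^{(n)}$ if and only if $\tau(u)\gs n$, and $x^u\in I^n$ if and only if $\nu(u)\gs n$. The clutter has the \emph{Max-Flow-Min-Cut (MFMC) property} if $\nu(u)=\tau(u)$ for all $u\in\NN^d$. Equivalently, $f(I)=\infty$.

\begin{thm}\label{ThmMFMC}
Let $N$ be any of the upper bounds for $f(I)$ given by Theorems \ref{ThmSpread} and \ref{ThmPrimes}, for instance $N=\min\{\lceil\ell(I)/2\rceil,\Delta(I)\}$. The following are equivalent.
\begin{enumerate}
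\item $\cC$ has the MFMC property.
\item $\nu(u)=\tau(u)$ whenever $\tau(u)\ls N$ and all entries of $u$ are at most $N$.
\item $\nu\big(\lceil\frac12(a_1+\cdots+a_{2n-1})\rceil\big)\gs n$ for all $1\ls n\ls N$ and all $a_1,\ldots,a_{2n-1}\in\cC$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $u$ be the rounded half-sum in (3). Then $\tau(u)\gs n$. Choose $u'\ls u$ minimal in $\NN^d$ with $\tau(u')\gs n$. By minimality, $\tau(u')=n$ and all entries of $u'$ are at most $n$. Hence $\nu(u)\gs\nu(u')=n$, which proves (3).

Finally, suppose that (1) fails, so that $n=f(I)\ls N$. In the setting of Notation \ref{NotCritical}, lift the $2n-1$ vectors of Lemma \ref{LemParity} to edges of $\cC$, and let $u$ be their rounded half-sum. Then $u|_X\ls w$. If $x^u$ were in $I^n$, then $x^w$ would be in $J^n$. So $\nu(u)<n$, and (3) fails.
\end{proof}

Recognizing the MFMC property is co-NP-complete in general \cite{DFZ}. However, condition (3) can be checked with at most $N|\cC|^{3N}$ comparisons of vectors in $\NN^d$. This gives the following consequence.

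\begin{cor}
Fix an integer $k$. The MFMC property can be decided in polynomial time from the list of edges, both for clutters in which every vertex lies in at most $k$ minimal vertex covers and for clutters whose ideal has analytic spread at most $k$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Bivia} C. Bivi\`a-Ausina, \emph{The analytic spread of monomial ideals}, Comm. Algebra \textbf{31} (2003), 3487--3496.

\bibitem{BGT} W. Bruns, J. Gubeladze, and N. V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997), 123--160.

\bibitem{CC} M. Conforti and G. Cornu\'ejols, \emph{Clutters that pack and the max flow min cut property: a conjecture}, The Fourth Bellairs Workshop on Combinatorial Optimization, 1993.

\bibitem{CGM} G. Cornu\'ejols, B. Guenin, and F. Margot, \emph{The packing property}, Math. Program. \textbf{89} (2000), 113--126.

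\bibitem{Survey} H. Dao, A. De Stefani, E. Grifo, C. Huneke, and L. N\'u\~nez-Betancourt, \emph{Symbolic powers of ideals}, Springer Proc. Math. Stat. \textbf{222} (2018), 387--432.

\bibitem{DFZ} G. Ding, L. Feng, and W. Zang, \emph{The complexity of recognizing linear systems with certain integrality properties}, Math. Program. \textbf{114} (2008), 321--334.

\bibitem{GVV} I. Gitler, C. E. Valencia, and R. H. Villarreal, \emph{A note on Rees algebras and the MFMC property}, Beitr\"age Algebra Geom. \textbf{48} (2007), 141--150.

\bibitem{HM} H. T. H\`a and S. Morey, \emph{Embedded associated primes of powers of square-free monomial ideals}, J. Pure Appl. Algebra \textbf{214} (2010), 301--308.

\bibitem{HHT} J. Herzog, T. Hibi, and N. V. Trung, \emph{Symbolic powers of monomial ideals and vertex cover algebras}, Adv. Math. \textbf{210} (2007), 304--322.

\bibitem{Lehman} A. Lehman, \emph{The width-length inequality and degenerate projective planes}, Polyhedral Combinatorics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{1} (1990), 101--105.

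\bibitem{Lovasz} L. Lov\'asz, \emph{2-matchings and 2-covers of hypergraphs}, Acta Math. Acad. Sci. Hungar. \textbf{26} (1975), 433--444.

\bibitem{MN} J. Monta\~no and L. N\'u\~nez-Betancourt, \emph{Splittings and symbolic powers of square-free monomial ideals}, Int. Math. Res. Not. IMRN (2021), no. 3, 2304--2320.

\bibitem{NT} M. Nasernejad and J. T. Toledo, \emph{An augmented-rank criterion for normally torsion-freeness of square-free monomial ideals}, arXiv:2612.01060 (2026).

\bibitem{RRV} L. Reid, L. G. Roberts, and M. A. Vitulli, \emph{Some results on normal homogeneous ideals}, Comm. Algebra \textbf{31} (2003), 4485--4506.

\bibitem{Singla} P. Singla, \emph{Minimal monomial reductions and the reduced fiber ring of an extremal ideal}, Illinois J. Math. \textbf{51} (2007), 1085--1102.

\bibitem{SH} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge University Press, 2006.

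\end{thebibliography}

\end{document}
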